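# A short proof of existence for the electrostatic Klein–Gordon–Maxwell system, at all frequencies up to the mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azzollini, Pisani and Pomponio proved two existence theorems for the electrostatic Klein–Gordon–Maxwell system, one for powers $2<p<4$ and one for the limit case $\omega=m$. We prove both with one functional, one mountain pass sequence and one passage to the limit. We use no monotonicity trick, no Pohozaev identity and no approximating problems. The argument also removes the frequency restriction from the first theorem: solutions exist for all $2<p<6$ and all $0<\omega<m$.

## 1. Known results and what is new

Fix $e>0$ and $0<\omega\le m$, and put $\Omega=m^2-\omega^2\ge 0$. We consider

$$
\begin{cases}
-\Delta u+[m^2-(\omega-e\phi)^2]\,u=f'(u),\\
-\Delta\phi=e(\omega-e\phi)\,u^2
\end{cases}
\qquad\text{in }\mathbb R^3. \tag{1}
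$$

Let $D=\mathcal D^{1,2}(\mathbb R^3)=\{u\in L^6:\nabla u\in L^2\}$. A *solution* is a pair $(u,\phi)\in D\times D$ satisfying (1) against test functions in $C_c^\infty(\mathbb R^3)$. It is *nontrivial* if $u\ne0$ and $\phi\neq0$.

### Known results

For $f(t)=|t|^p/p$, Benci and Fortunato [4] found infinitely many solutions when $4<p<6$ and $\omega<m$. D'Aprile and Mugnai [9] extended this to $2<p\le4$ and $\omega<m\sqrt{(p-2)/2}$. They also proved nonexistence for $p\le2$ and for $p\ge6$ [10]. The two main theorems of Azzollini, Pisani and Pomponio are the following.

**Theorem A** ([2, Theorem 1.1]). *Let $f(t)=|t|^p/p$ with $2<p<4$. Let $0<\omega<m\,g(p)$, where $g(p)=\sqrt{(p-2)(4-p)}$ for $p<3$ and $g(p)=1$ for $p\ge3$. Then (1) has a nontrivial solution in $H^1\times D$.*

**Theorem B** ([2, Theorem 1.2]). *Let $\omega=m$ and $f\in C^1(\mathbb R)$. Suppose that for some $4<\alpha\le p<6<q$, some $C_1,C_2>0$ and all $t$,*

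$$\alpha f(t)\le tf'(t),\qquad f(t)\ge C_1\min(|t|^p,|t|^q),\qquad |f'(t)|\le C_2\min(|t|^{p-1},|t|^{q-1}).$$

*Then (1) has a nontrivial solution in $D\times D$.*

For $2<p<4$ and arbitrary $e$, Theorem A has the widest frequency range I know of. Related results include the following.

- Ground states were obtained on smaller ranges in [3, 16].
- Jin and Seok [12] gave a short proof that ground states exist for $3<p<6$, which takes Theorem A as an input. For $2<p<3$ they reached frequencies near $m$ in a regime of small coupling.
- Azzollini [1] treated $\omega=m$ with pure powers $3<p<6$, building on the approximation scheme of [2]. That result is not reproved here.
- Chen and Tang [8] treated more general nonlinearities, both for $\omega<m$ and for $\omega=m$. I have not been able to consult their proofs.
- For infinitely many solutions, the threshold of [9] is still the one quoted in the recent paper [6].

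### The result

We assume that $f\in C^1(\mathbb R)$ satisfies:

- **(H1)** There is $\mu>2$ such that $0<\mu f(t)\le tf'(t)$ for $t\ne0$.
- **(H2)** $tf'(t)=o(\Omega t^2+t^6)$, both as $t\to0$ and as $|t|\to\infty$.

**Theorem 1.** *Assume (H1) and (H2). Suppose that either $\omega<m$, or $\omega=m$ and $\mu>4$. Then (1) has a nontrivial radial solution. If $\omega<m$, then $u\in H^1$, and the equations hold against all test functions in $H^1\times D$.*

When $\omega<m$, the function $|t|^p/p$ satisfies (H1) and (H2) for every $2<p<6$, with $\mu=p$. So Theorem 1 contains **Theorem A, with $g(p)$ replaced by $1$**.

The hypotheses of Theorem B give (H1) with $\mu=\alpha>4$. They give (H2) because $p<6<q$. So Theorem 1 also contains **Theorem B**.

### What is simpler

The proof of Theorem A in [2] solves a family of auxiliary problems by the Struwe–Jeanjean monotonicity trick. It bounds their solutions using the Pohozaev identity and an optimization carried out in an appendix, and then takes a second limit.

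The proof of Theorem B in [2] is separate. It adds a mass $\varepsilon$, solves each perturbed problem by verifying the Palais–Smale condition, and proves bounds uniform in $\varepsilon$. It then lets $\varepsilon\to0$ using compactness results in $L^p+L^q$.

Two observations replace these constructions.

1. Even when $\omega=m$, the functional has a mountain pass in $H^1$. The barrier is the cylinder $\|\nabla u\|_2=\rho$ rather than a sphere. So no perturbation is needed.
2. When $\omega<m$, the field energy $\int|\nabla\phi|^2$ at an almost critical point grows at most *linearly* in $\|u\|_{H^1}$ (Lemma 3). This follows by comparing $\phi$ with the potential of a conducting ball. So the ordinary Ambrosetti–Rabinowitz argument bounds the sequence.

The second observation is the main new ingredient. Sections 2 and 3 contain the whole proof of Theorem 1 and quote no result about system (1). Section 4 gives two by-products that are not needed for Theorems A and B.

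## 2. Standard tools

Let $H$ be the space of radial functions in $H^1(\mathbb R^3)$, with $\|u\|^2=\int(|\nabla u|^2+u^2)$ and dual norm $\|\cdot\|_*$. Besides the Sobolev, Rellich and Lax–Milgram theorems, we use the mountain pass theorem with Cerami's weight [7]; see [11, Chapter IV, §1].

**Mountain pass theorem.** *Let $X$ be a Banach space, $I\in C^1(X,\mathbb R)$ and $w\in X$. Let $c=\inf_\gamma\max I\circ\gamma$, where $\gamma$ runs over the continuous paths from $0$ to $w$. If $c>\max\{I(0),I(w)\}$, then there are $u_n\in X$ with*

$$I(u_n)\to c,\qquad (1+\|u_n\|)\,\|I'(u_n)\|_*\to0. \tag{2}$$

This statement has no compactness hypothesis.

We also use the radial bounds of Strauss [15] and Berestycki–Lions [5]:

$$|u(x)|\le \frac{\|u\|}{|x|},\qquad |u(x)|\le\frac{\|\nabla u\|_2}{|x|^{1/2}}\qquad(u\in H). \tag{3}$$

They follow by Cauchy–Schwarz from $r^2u(r)^2\le\int_r^\infty2|uu'|s^2\,ds$ and $|u(r)|\le\int_r^\infty|u'|\,ds$.

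Finally, (H1) and (H2) imply

$$0\le f(t)\le tf'(t)\le\tfrac\Omega2t^2+C_0t^6\qquad(t\in\mathbb R). \tag{4}$$

In particular $|f'(t)|\le C(|t|+|t|^5)$, so $u\mapsto\int f(u)$ is $C^1$ on $H$.

## 3. Proof of Theorem 1

### Step 1. The functional

We write the Benci–Fortunato reduction [4] as a minimization. For $u\in H$, put

$$J(u)=\min_{\phi\in D}E(u,\phi),\qquad E(u,\phi)=\int|\nabla\phi|^2+(\omega-e\phi)^2u^2 .$$

**Lemma 2.** *The minimum is attained at a unique $\phi_u$. This function is radial, solves the second equation of (1) in $D^*$, and satisfies $0\le e\phi_u\le\omega$. Moreover $J\in C^1(H)$, with $J'(u)v=2\int(\omega-e\phi_u)^2uv$.*

*Proof.* Write $E(u,\phi)=\langle A_u\phi,\phi\rangle-2\langle b_u,\phi\rangle+\omega^2\int u^2$, where $A_u=-\Delta+e^2u^2$ and $b_u=e\omega u^2$. By the Hölder and Sobolev inequalities, $A_u\in\mathcal L(D,D^*)$ and $b_u\in D^*$ are continuous polynomials in $u$. Since $A_u$ is symmetric and coercive, the unique minimizer is $\phi_u=A_u^{-1}b_u$, and it depends smoothly on $u$. The formula for $J'$ follows from the chain rule, because $\partial_\phi E(u,\phi_u)=0$.

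Rotating $\phi$, or truncating its values to $[0,\omega/e]$, does not increase $E(u,\phi)$. Uniqueness gives the remaining claims. ∎

Define

$$I(u)=\frac12\int(|\nabla u|^2+m^2u^2)-\frac12J(u)-\int f(u),$$

$$V_u=m^2-(\omega-e\phi_u)^2\in[\Omega,m^2],\qquad N(u)=\int|\nabla u|^2+V_uu^2 .$$

Then $I\in C^1(H)$, and

$$I(u)=\tfrac12N(u)-\tfrac12\|\nabla\phi_u\|_2^2-\int f(u),\qquad
I'(u)v=\int\nabla u\cdot\nabla v+V_uuv-f'(u)v. \tag{5}$$

By (H1),

$$\mu I(u)-I'(u)u\ \ge\ \Big(\frac\mu2-1\Big)N(u)-\frac\mu2\|\nabla\phi_u\|_2^2. \tag{6}$$

Test the second equation of (1) with $\phi_u$. Since $V_u=\Omega+2e\phi_u(\omega-e\phi_u)+e^2\phi_u^2$, we get

$$\|\nabla\phi_u\|_2^2=\int e\phi_u(\omega-e\phi_u)u^2\le\tfrac12N(u). \tag{7}$$

### Step 2. The mountain pass

We have $0\le J(u)\le E(u,0)=\omega^2\int u^2$. With (4) and Sobolev's inequality, this gives

$$I(u)\ge\tfrac12\|\nabla u\|_2^2-C\|\nabla u\|_2^6 .$$

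So there are $\rho,c_0>0$ such that $I(u)\ge c_0$ whenever $\|\nabla u\|_2=\rho$.

Fix $v\in H\setminus\{0\}$. By (H1), $f(st)\ge s^\mu f(t)$ for $s\ge1$. Hence $I(sv)\le Cs^2-s^\mu\int f(v)\to-\infty$ as $s\to\infty$. Choose $w=sv$ with $I(w)<0=I(0)$ and $\|\nabla w\|_2>\rho$.

Every path in $H$ from $0$ to $w$ meets the set $\|\nabla u\|_2=\rho$. Therefore $c\ge c_0>0$, and there is a sequence $u_n\in H$ satisfying (2). Write $\phi_n=\phi_{u_n}$. By (2), $I'(u_n)u_n\to0$, so the left side of (6) is bounded along this sequence.

### Step 3. The sequence $N(u_n)$ is bounded

**The case $\mu>4$.** By (7), the right side of (6) is at least $(\frac\mu4-1)N(u)$. So $N(u_n)$ is bounded.

**The case $\omega<m$.** Here we use the following estimate.

**Lemma 3.** *Let $\omega<m$. There is $C$ such that $J(u)\le C(1+\|u\|)$ for every $u\in H$ with $\|I'(u)\|_*\le1$.*

*Proof.* By (H2), there is $\delta\in(0,1]$ with $tf'(t)\le\frac\Omega2t^2$ for $|t|\le\delta$. Put

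$$R=\frac{1+\|u\|}{\delta},\qquad \eta(x)=\Big(1-\frac R{|x|}\Big)_+ .$$

Then $0\le\eta\le1$, $|\nabla\eta|\le1/R\le1$ and $\int|\nabla\eta|^2=4\pi R$. In particular $\|\eta^2u\|\le3\|u\|$. By (3), $|u|\le\delta$ wherever $\eta\ne0$.

Use the familiar identity $\nabla u\cdot\nabla(\eta^2u)=|\nabla(\eta u)|^2-|\nabla\eta|^2u^2$ and the bound $V_u\ge\Omega$. They give

$$3\|u\|\ \ge\ I'(u)(\eta^2u)\ \ge\ -\frac{\|u\|^2}{R^2}+\frac\Omega2\int\eta^2u^2\ \ge\ -1+\frac\Omega2\int\eta^2u^2 .$$

Now take as a competitor in the definition of $J$ the potential of a conducting ball,

$$\phi=\frac\omega e(1-\eta)=\frac\omega e\min\Big(1,\frac R{|x|}\Big)\in D .$$

Since $\omega-e\phi=\omega\eta$, we obtain

$$J(u)\le\frac{\omega^2}{e^2}\int|\nabla\eta|^2+\omega^2\int\eta^2u^2\le\frac{4\pi\omega^2}{e^2\delta}(1+\|u\|)+\frac{2\omega^2}{\Omega}(1+3\|u\|).\qquad∎$$

We have $\|\nabla\phi_u\|_2^2\le J(u)$ and $N(u)\ge\min(1,\Omega)\|u\|^2$. So Lemma 3 gives, for large $n$,

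$$\|\nabla\phi_n\|_2^2\le C\big(1+\sqrt{N(u_n)}\big). \tag{8}$$

Inserting this in (6) yields $(\frac\mu2-1)N(u_n)\le C\big(1+\sqrt{N(u_n)}\big)$. Since $\mu>2$, $N(u_n)$ is bounded.

### Step 4. The limit is a solution

By Step 3 and (7), $u_n$ and $\phi_n$ are bounded in $D$, and $\Omega\int u_n^2$ is bounded. Along a subsequence, $u_n\to u$ and $\phi_n\to\phi$ weakly in $D$, almost everywhere, and in $L^5_{\rm loc}$. The limits are radial, and $0\le e\phi\le\omega$.

The $\phi_n$ are uniformly bounded and $|f'(t)|\le C(|t|+|t|^5)$. Hence the three terms

$$V_{u_n}u_n,\qquad f'(u_n),\qquad (\omega-e\phi_n)u_n^2$$

converge in $L^1_{\rm loc}$ to the corresponding expressions in $(u,\phi)$. So the second equation of (1) passes to the limit.

Since $I'(u_n)\to0$, the first equation holds against radial test functions. All its terms are rotation invariant, so averaging over rotations shows that it holds against every test function.

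If $\omega<m$, then $u\in H^1$ by Fatou's lemma. In that case $f'(u)\in L^2+L^{6/5}$ and $u^2\in L^{6/5}$, so by density the equations hold against test functions in $H^1\times D$.

### Step 5. The limit is nontrivial

We use Strauss's compactness argument [15]. Suppose that $u=0$, and let $\varepsilon>0$. By (H2), there are $\delta,C_\varepsilon>0$ with

$$tf'(t)\le\varepsilon(\Omega t^2+t^6)+C_\varepsilon t^2\,\mathbf 1_{\{|t|>\delta\}} .$$

By the second bound in (3), all the sets $\{|u_n|>\delta\}$ lie in one ball, and $u_n\to0$ in $L^2$ of that ball. Hence $\limsup\int f'(u_n)u_n\le C\varepsilon$, with $C$ independent of $\varepsilon$. Thus $\int f'(u_n)u_n\to0$. By (5),

$$2I(u_n)\le N(u_n)=I'(u_n)u_n+\int f'(u_n)u_n\to0 .$$

This contradicts $I(u_n)\to c>0$, so $u\ne0$. The second equation of (1) then forces $\phi\ne0$.

This proves Theorem 1, and with it Theorems A and B. ∎

## 4. Two by-products

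**Theorem 4.**

1. *If $f(t)=|t|^p/p$ with $2<p<6$, and $0<\omega<m$, then (1) has infinitely many radial solutions in $H^1\times D$.*
2. *The condition $\mu>4$ can be dropped from Theorem 1. That is, (H1) and (H2) suffice for every $0<\omega\le m$.*

*Proof of 1.* We first check the Palais–Smale condition. Let $I(u_n)$ be bounded and $I'(u_n)\to0$. The left side of (6) is at most $C(1+\|u_n\|)$, and (8) still holds. So $u_n$ is bounded in $H$, and $\phi_n$ is bounded in $D$.

The embedding $H\subset L^s$ is compact for $2<s<6$ [15]. So a subsequence converges to some $u$, weakly in $H$ and strongly in $L^p$ and $L^{12/5}$. Since $0\le V_{u_n}-\Omega\le2e\omega\phi_n$,

$$\int(V_{u_n}-\Omega)|u_n||u_n-u|\le C\|\phi_n\|_6\|u_n\|_{12/5}\|u_n-u\|_{12/5}\to0 .$$

Also $\int|u_n|^{p-1}|u_n-u|\to0$. Thus $I'(u_n)(u_n-u)\to0$ gives

$$\int\nabla u_n\cdot\nabla(u_n-u)+\Omega u_n(u_n-u)\to0 ,$$

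and so $u_n\to u$ in $H$.

The symmetric mountain pass theorem [14, Theorem 9.12] concerns an even $C^1$ functional on an infinite-dimensional Banach space that vanishes at $0$ and satisfies the Palais–Smale condition. It gives an unbounded sequence of critical values provided that:

- the functional has a positive lower bound on some sphere about $0$;
- on each finite-dimensional subspace, it is nonpositive outside a bounded set.

Our $I$ is even, and both conditions follow from

$$\tfrac12\min(1,\Omega)\|u\|^2-C\|u\|^p\le I(u)\le C\|u\|^2-\tfrac1p\|u\|_p^p .$$

As in Step 4, each critical point $u$ gives a solution $(u,\phi_u)$. ∎

*Proof of 2.* Let $\omega=m$. Only Step 3 used $\mu>4$, so it suffices to prove (8). Fix $u=u_n$ with $\|u\|\,\|I'(u)\|_*\le1$, and write $\phi,V,N$ for $\phi_u,V_u,N(u)$. By (7), we may assume $N\ge1$.

The charge density $\sigma=e(\omega-e\phi)u^2\ge0$ lies in $L^1\cap L^3$. It is not zero, since otherwise $\phi=0$ and then $u=0$. Newton's theorem [13, Theorem 9.7] gives

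$$\phi(r)=\frac1{4\pi}\int\frac{\sigma(y)}{\max(r,|y|)}\,dy .$$

Put $W=e\omega\phi$. Then $W$ is positive, continuous and nonincreasing on $(0,\infty)$, and $rW(r)$ is nondecreasing. Moreover,

$$W\le V\le\omega^2,\qquad \int_{|x|<r}\sigma\le4\pi r\phi(r).$$

Since $r^2\sqrt{W(r)}$ is increasing,

$$r^2\sqrt{W(r)}\,u(r)^2\le\int_r^\infty2|uu'|\sqrt V\,s^2\,ds\le N. \tag{9}$$

Let $L=\max(\omega^2,\sqrt{2C_0})$. The function $r^2W(r)$ increases from $0$ to $\infty$, so there is $R$ with $R^2W(R)=LN$. Necessarily $R\ge1$. For $r\ge R$, (9) gives $u^4\le W/L^2$, and then (4) gives $f'(u)u\le\frac12Vu^2$.

Let $\eta=\min\{1,(|x|/R-1)_+\}$. Its gradient is supported in $R\le|x|\le2R$, where $V\ge W(R)/2$. Hence

$$\int|\nabla\eta|^2u^2\le\frac{2N}{R^2W(R)}=\frac2L .$$

Testing with $\eta^2u$ as in Lemma 3, we find

$$3\ge I'(u)(\eta^2u)\ge-\frac2L+\frac12\int_{|x|>2R}Vu^2 .$$

Finally, use $\phi\le\omega/e$ for $|x|<2R$ and $\sigma\phi\le\frac12Vu^2$ for $|x|>2R$. This gives

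$$\|\nabla\phi\|_2^2=\int\sigma\phi\le\frac\omega e\,8\pi R\,\phi(2R)+3+\frac2L\le\frac{8\pi}{e^2}RW(R)+3+\frac2L .$$

Since $RW(R)=\sqrt{LN\,W(R)}\le\omega\sqrt{LN}$, this is (8). ∎
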